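# A short proof of the Cugliandolo–Kurchan equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Arous, Dembo and Guionnet proved that the correlation and integrated response of Langevin dynamics for soft spherical mixed $p$-spin glasses converge to the unique solution of the Cugliandolo–Kurchan equations. We give a short, self-contained proof under weaker hypotheses. Define the finite-$N$ response as the normalized trace of the linearized flow. The equations then hold along each trajectory, up to Gaussian divergences and terms of order $1/N$. A finite-dimensional change of variables shows that the divergences are small.

## 1. Introduction

### The theorem

Fix $m\ge2$, real numbers $a_1,\dots,a_m$, and $\beta,T>0$. For $p\le m$ and $1\le i_1,\dots,i_p\le N$, let $J_{i_1\dots i_p}$ be centered Gaussian variables, symmetric in the indices and otherwise independent. Their variance is $N^{1-p}\prod_k l_k!$, where the $l_k$ are the multiplicities of the indices. Put

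$$
G^i(x)=\sum_{p=1}^m\frac{a_p}{(p-1)!}\sum_{i_1,\dots,i_{p-1}}J_{i\,i_1\dots i_{p-1}}x^{i_1}\cdots x^{i_{p-1}},
\qquad
\xi(r)=\beta^2\sum_{p=1}^m\frac{a_p^2}{p!}r^p .
$$

With $B$ a standard Brownian motion in $\mathbb R^N$, the Langevin dynamics is

$$
dx_t=dB_t-f'(|x_t|^2/N)\,x_t\,dt+\beta G(x_t)\,dt .
$$

Its empirical correlation and integrated response are

$$
C_N(s,t)=\frac{x_s\cdot x_t}{N},\qquad \chi_N(s,t)=\frac{x_s\cdot B_t}{N}.
$$

The systems for different $N$ may be coupled in any way. We use the following assumptions.

- **(A1)** $f'$ is locally Lipschitz on $[0,\infty)$, and $f'(\rho)\ge A\rho^{m/2-1+\delta}-A'$ for some $A,A',\delta>0$.
- **(A2)** For each $N$, the variables $x_0,J,B$ are independent. Also $C_N(0,0)\to K_0$ almost surely, for a constant $K_0$.
- **(A3)** $\sup_N\mathbb E[C_N(0,0)^k]<\infty$ for every $k\ge1$.

The Cugliandolo–Kurchan equations are, for $s>t$,

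$$
\partial_sR(s,t)=-f'(K(s))R(s,t)+\int_t^s\xi''(C(s,u))R(s,u)R(u,t)\,du, \tag{1}
$$

$$
\begin{aligned}
\partial_sC(s,t)={}&-f'(K(s))C(s,t)+\int_0^s\xi''(C(s,u))R(s,u)C(u,t)\,du\\
&+\int_0^t\xi'(C(s,u))R(t,u)\,du,
\end{aligned}\tag{2}
$$

$$
K'(s)=1-2f'(K(s))K(s)+2\int_0^s\big[\xi'(C(s,u))+C(s,u)\xi''(C(s,u))\big]R(s,u)\,du. \tag{3}
$$

Let $\Delta=\{(s,t):0\le t\le s\le T\}$. A *solution* consists of a continuous symmetric function $C$ on $[0,T]^2$, its diagonal $K(s)=C(s,s)$, and a function $R$ that is continuous on $\Delta$ and zero off $\Delta$. They must satisfy $K(0)=K_0$, $R(t,t)=1$, and (1)–(3) in integrated form.

**Theorem.** *Assume (A1) and (A2). Then (1)–(3) have exactly one solution. The functions $C$, $K$ and $R|_\Delta$ are Lipschitz, and the equations hold pointwise. With $\chi(s,t)=\int_0^tR(s,u)\,du$,*

$$
\sup_{s,t\le T}\Big(|C_N(s,t)-C(s,t)|+|\chi_N(s,t)-\chi(s,t)|\Big)\longrightarrow0
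$$

*almost surely. If (A3) also holds, the convergence holds in $L^q$ for every $q<\infty$.*

### Previous work

The equations come from the work of Crisanti, Horner and Sommers [CHS] and of Cugliandolo and Kurchan [CK]. Ben Arous, Dembo and Guionnet treated the quadratic model in [BDG1] and proved the general theorem in [BDG, Theorem 1.2]. In their notation, $\xi=\beta^2\nu$.

Their hypotheses imply (A1)–(A3). They also require polynomial growth of $f'$, exponential concentration of $C_N(0,0)$, and a concentration inequality for all Lipschitz functions of $(x_0,J,B)$.

Their proof first establishes self-averaging. It then uses Girsanov's theorem to compute the conditional mean and covariance of the field given the trajectory. Itô calculus yields an auxiliary system of four integral equations, which is finally converted into (1)–(3). The extensions [Z, DS1, DS2] and the recent paper [AB] build on this scheme.

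Other methods exist for related models with matrix disorder. They begin with a limit theorem in discrete time, obtained by approximate message passing, iterated Gaussian conditioning or a cavity expansion [CCM, GTMKZ, DGPZ]. Continuous time then needs a further argument to remove the discretization [CCM, FKLLS].

### What is new

The main contribution is the proof. We express the unknown terms in the equations for $C_N$ and $\chi_N$ as $Z\cdot v(Z)$, with $Z$ a standard Gaussian vector. Lemma 1 replaces each such term by $\operatorname{div}v(Z)$, with high probability. Computing the divergence gives the memory terms of (1)–(3) directly.

The argument is pathwise, so there are no expectations of products to factorize and no self-averaging step. Lemma 1 holds on any open convex set, so no cutoffs or Lipschitz extensions are needed.

| Step in [BDG] | Here |
|---|---|
| Self-averaging and localized concentration (Proposition 2.4 to Corollary 2.8) | Not needed |
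| Girsanov, conditional Gaussian laws and Itô calculus (Section 3, Appendices A and C) | Lemma 1 and a trace computation |
| Auxiliary system and construction of $R$ from it (Proposition 1.3, Lemma 4.1) | $R$ is the limit of a normalized trace |
| Uniqueness through non-crossing pairings (Proposition 4.2) | One use of Gronwall's lemma |

The three additional hypotheses of [BDG] listed above are not needed.

Several ingredients are borrowed. From [BDG] we keep the tensor norm, the idea of testing the dynamics against $x_t$ and $B_t$, and the conclusion by compactness and uniqueness. The relation between noise and response is a pathwise form of Novikov's formula [N], which is standard in physics. Malliavin calculus has been applied to asymmetric spin glass dynamics in [AH]. The change of variables in Lemma 1 goes back to Ramer [R], and it is used to bound Gaussian divergences on the whole space in [CCLZ, Appendix B]. The proof below relies only on textbook facts.

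**Notation.** We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for the operator norm, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $\|X\|_\infty=\sup_{t\le T}|X_t|$. The letter $c$ denotes deterministic constants independent of $N$.

## 2. A Gaussian lemma

**Lemma 1.** *Let $Z$ be a standard Gaussian vector in a finite-dimensional Euclidean space $\mathcal E$, and let $U\subset\mathcal E$ be open and convex. Let $v:U\to\mathcal E$ be $C^1$, with $|v|\le a$ and $\|Dv\|_{\rm HS}\le a$ on $U$, where $a>0$. Then for all $\varepsilon>0$,*

$$
\mathbb P\big(Z\in U,\ |Z\cdot v(Z)-\operatorname{div}v(Z)|>\varepsilon\big)\le3e^{-\varepsilon/(2a)}.
$$

*Proof.* Let $w=\pm v/(2a)$. Since $U$ is convex, $w$ is $\frac12$-Lipschitz, so $S(z)=z-w(z)$ is injective on $U$. For $k\ge2$ we have $|\operatorname{tr}((Dw)^k)|\le\|Dw\|_{\rm HS}^k\le2^{-k}$. Hence

$$
\det DS=\exp\Big(-\sum_{k\ge1}\frac{\operatorname{tr}((Dw)^k)}k\Big)\ge e^{-\operatorname{div}w-1/4}.
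$$

The change of variables formula and $|w|\le\frac12$ give

$$
1\ge\mathbb P(Z\in S(U))
=\mathbb E\big[1_{Z\in U}\,e^{Z\cdot w-|w|^2/2}\det DS\big]
\ge e^{-3/8}\,\mathbb E\big[1_{Z\in U}\,e^{Z\cdot w-\operatorname{div}w}\big].
$$

Apply Markov's inequality for each sign, and note that $2e^{3/8}<3$. ∎

## 3. Rescaling and a priori bounds

### Rescaling

Let $\mathcal E$ be the direct sum, over $1\le p\le m$, of the spaces of symmetric $p$-tensors on $\mathbb R^N$, with the entrywise scalar product. Define $g\in\mathcal E$ and $\phi:\mathbb R^N\to\mathcal E$ by

$$
(g_p)_{i_1\dots i_p}=\frac{N^{(p-1)/2}}{\sqrt{p!}}J_{i_1\dots i_p},
\qquad
\phi(x)=\Big(\frac{\beta a_p}{\sqrt{p!}}\,x^{\otimes p}\Big)_{p\le m}.
$$

An entry of $g_p$ is repeated $n=p!/\prod_kl_k!$ times and has variance $1/n$. Thus $g$ is a standard Gaussian vector in $\mathcal E$. Also,

$$
\phi(x)\cdot\phi(z)=\xi(x\cdot z). \tag{4}
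$$

Put $X_t=x_t/\sqrt N$, $W_t=B_t/\sqrt N$ and $h(x)=N^{-1/2}g\cdot\phi(x)$. Then $C_N(s,t)=X_s\cdot X_t$ and $\chi_N(s,t)=X_s\cdot W_t$, and the dynamics reads

$$
X_s=X_0+W_s+\int_0^sb(X_r)\,dr,\qquad b(x)=\nabla h(x)-f'(|x|^2)\,x. \tag{5}
$$

Define the norm

$$
\|g\|_*=N^{-1/2}\max_{p\le m}\ \max_{|e_1|=\dots=|e_p|=1}g_p\cdot(e_1\otimes\dots\otimes e_p).
$$

By the product rule,

$$
\begin{aligned}
\|D\phi(x)\|+\|D^2\phi(x)\|&\le c(1+|x|)^{m-1},\\
|\nabla h(x)|+\|\nabla^2h(x)\|&\le c\|g\|_*(1+|x|)^{m-1}.
\end{aligned}\tag{6}
$$

### Bounds on the data

For all $r,\tau>0$,

$$
\mathbb P(\|g\|_*\ge r)\le m(1+4m)^{mN}e^{-Nr^2/8},
\qquad
\mathbb P\Big(\sup_{t\le\tau}|W_t|\ge r\sqrt\tau\Big)\le2^{N/2}e^{-Nr^2/4}. \tag{7}
$$

For the first bound, take a $\frac1{2m}$-net of the unit sphere with at most $(1+4m)^N$ points. By multilinearity, restricting the $e_j$ to the net loses at most half of the maximum. Each $g_p\cdot(e_1\otimes\dots\otimes e_p)$ is a centered Gaussian of variance at most $1$, so a union bound gives the claim. The second bound is Doob's inequality for the submartingale $e^{|B_t|^2/(4\tau)}$, whose mean at time $\tau$ is $2^{N/2}$.

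We need three consequences.

**(a)** Every moment of $\|g\|_*$ and of $\|W\|_\infty$ is bounded uniformly in $N$.

**(b)** By (A2) and Borel–Cantelli, there is a constant $M$ such that almost surely the event

$$
\Omega_N=\{|X_0|<M,\ \|g\|_*<M,\ \|W\|_\infty<M\}
$$

occurs for all large $N$.

**(c)** Almost surely, the paths $W$, indexed by $N$, are equicontinuous on $[0,T]$. Indeed, split $[0,T]$ into $n$ equal intervals and apply (7) with $r=2$ to each. By Borel–Cantelli, for every $n$ the oscillation of $W$ on each interval is at most $4\sqrt{T/n}$ for all but finitely many $N$.

### Bounds on the trajectory

**Lemma 2.** *For every $X_0$, every $g$ and every continuous path $W$ with $W_0=0$, equation (5) has a unique solution on $[0,T]$. It satisfies*

$$
\|X\|_\infty\le c\big(1+|X_0|+\|W\|_\infty+\|g\|_*^{1/(2\delta)}\big),
$$

*where $c$ depends on $f$ only through $A,A',\delta$.*

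*Proof.* The path $Y=X-W$ must solve the ordinary differential equation $\dot Y=b(Y+W)$. This has a unique local solution, since $b$ is locally Lipschitz. Consider a time at which

$$
|Y|\ge L:=2\|W\|_\infty+c_0(1+\|g\|_*)^{1/(2\delta)}.
$$

Then $\frac12|Y|\le|X|\le\frac32|Y|$ and $X\cdot Y\ge\frac12|Y|^2\ge\frac13|X||Y|$. If the constant $c_0$ is large enough, then $|X|\ge1$ and $f'(|X|^2)\ge\frac A2|X|^{m-2+2\delta}$, and by (6),

$$
Y\cdot\dot Y\le|Y|\,|X|^{m-1}\Big(c\|g\|_*-\frac A6|X|^{2\delta}\Big)\le0 .
$$

So $|Y|$ never exceeds $\max(|X_0|,L)$. This gives global existence and the bound. ∎

This pathwise solution is adapted, so it is the unique strong solution of the Langevin equation.

We will differentiate the flow, and for this we smooth $f'$. The function

$$
\lambda_N(\rho)=N\int_\rho^{\rho+1/N}f'(u)\,du
$$

is $C^1$ and satisfies the lower bound in (A1). On each compact interval, $|\lambda_N'|\le c$ and $|\lambda_N-f'|\le c/N$. On $\Omega_N$, Lemma 2 confines the solutions of (5) with $f'$ and with $\lambda_N$ to a ball of fixed radius. On that ball the two drifts are $c$-Lipschitz and differ by at most $c/N$. By Gronwall's lemma, the two solutions differ by at most $c/N$ on $[0,T]$.

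It therefore suffices to prove almost sure convergence for the smoothed equation. **Until the last step of Section 5, $b$ and $X$ are defined with $\lambda_N$ in place of $f'$.**

### The response

For $(s,r)\in\Delta$, define the $N\times N$ matrix $\mathcal R(s,r)$ and its normalized trace by

$$
\partial_s\mathcal R(s,r)=Db(X_s)\mathcal R(s,r),\qquad \mathcal R(r,r)=I,\qquad R_N(s,r)=\frac1N\operatorname{tr}\mathcal R(s,r).
$$

Lemma 2, (6) and Gronwall's lemma give

$$
|X_s|+|b(X_s)|+\|Db(X_s)\|+\|\mathcal R(s,r)\|\le c. \tag{8}
$$

This bound is deterministic: it holds for every $(X_0,g,W)$ satisfying the inequalities that define $\Omega_N$. Since $\partial_r\mathcal R(s,r)=-\mathcal R(s,r)Db(X_r)$, on $\Omega_N$ the function $R_N$ is bounded by $c$ and $c$-Lipschitz on $\Delta$.

Recall that the solution of an ordinary differential equation is $C^1$ in finite-dimensional parameters, provided the right side and its first derivatives in the state and the parameters are jointly continuous. The derivative solves the linearized equation [H, Chapter V, Theorem 3.1]. We apply this to $Y=X-W$. Replace $g$ by $g+\varepsilon\gamma$ and $W$ by $W+\varepsilon\int_0^\cdot k_r\,dr$, where $\gamma\in\mathcal E$ and $k$ is piecewise constant. Linearizing (5) and using variation of constants gives

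$$
\frac{dX_s}{d\varepsilon}\Big|_{\varepsilon=0}
=\int_0^s\mathcal R(s,r)\big[N^{-1/2}D\phi(X_r)^{\mathsf T}\gamma+k_r\big]\,dr. \tag{9}
$$

## 4. Four identities

Write $\alpha_N\approx\alpha_N'$ if $\alpha_N-\alpha_N'\to0$ almost surely.

**Proposition 3.** *For fixed $s,t\in[0,T]$,*

$$
W_s\cdot W_t\approx s\wedge t, \tag{10}
$$

$$
X_s\cdot W_t\approx\int_0^{s\wedge t}R_N(s,r)\,dr, \tag{11}
$$

$$
\nabla h(X_s)\cdot W_t\approx\int_0^s\xi''(C_N(s,r))R_N(s,r)\chi_N(r,t)\,dr, \tag{12}
$$

$$
\nabla h(X_s)\cdot X_t\approx\int_0^s\xi''(C_N(s,r))R_N(s,r)C_N(r,t)\,dr+\int_0^t\xi'(C_N(s,r))R_N(t,r)\,dr. \tag{13}
$$

*Proof.* In each case we split the data $(X_0,g,W)$ into a standard Gaussian vector $Z$ and an independent remainder, and we condition on the remainder. The data will be affine in $Z$. Hence the set $U$ of values of $Z$ for which $\Omega_N$ occurs is open and convex, possibly empty.

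We will write the left side as $Z\cdot v(Z)$ and check that, uniformly on $U$ and in the remainder,

$$
|v|+\|Dv\|_{\rm HS}\le cN^{-1/2},
\qquad
\operatorname{div}v=\text{right side}+O(1/N). \tag{14}
$$

Lemma 1 then gives

$$
\mathbb P\big(\Omega_N\cap\{|Z\cdot v-\operatorname{div}v|>\varepsilon\}\big)\le3e^{-\varepsilon\sqrt N/(2c)},
$$

and the identity follows from Borel–Cantelli and (b).

*The noise: (10) and (11).* Both are trivial for $t=0$. For $t>0$, take $Z=\sqrt{N/t}\,W_t$. Then

$$
W_r=\widetilde W_r+\frac{r\wedge t}{\sqrt{Nt}}\,Z,
$$

where the Gaussian process $\widetilde W$ is uncorrelated with $Z$, hence independent of it. Condition on $(X_0,g,\widetilde W)$.

For (10), take $v=\sqrt{t/N}\,W_s$, so that $Dv=\frac{s\wedge t}{N}I$. For (11), take $v=\sqrt{t/N}\,X_s$. By (9),

$$
Dv=\frac1N\int_0^{s\wedge t}\mathcal R(s,r)\,dr .
$$

A linear map of rank at most $N$ has Hilbert–Schmidt norm at most $\sqrt N$ times its operator norm. So in both cases (14) follows from (8).

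*The disorder: (12) and (13).* Take $Z=g$ and condition on $(X_0,W)$. Let $y=W_t$ for (12) and $y=X_t$ for (13). Put $V(x,y)=D\phi(x)y$ and $v=N^{-1/2}V(X_s,y)$. Then $g\cdot v=\nabla h(X_s)\cdot y$, and $|v|\le cN^{-1/2}$ on $U$. By (9) and the chain rule,

$$
\begin{aligned}
Dv={}&\frac1N\int_0^sD_xV(X_s,y)\,\mathcal R(s,r)\,D\phi(X_r)^{\mathsf T}\,dr\\
&+\frac1N\int_0^tD_yV(X_s,y)\,\mathcal R(t,r)\,D\phi(X_r)^{\mathsf T}\,dr,
\end{aligned}\tag{15}
$$

where the second integral is present only for (13). Each integrand has rank at most $N$. By (6) and (8), it has operator norm at most $c$. Hence $\|Dv\|_{\rm HS}\le cN^{-1/2}$.

It remains to compute the trace of (15). Differentiate (4) in $x$ along $y$, and take the gradient in $z$:

$$
D\phi(z)^{\mathsf T}V(x,y)=\xi'(x\cdot z)\,y+\xi''(x\cdot z)(y\cdot z)\,x .
$$

Differentiating this in $x$ and in $y$ gives

$$
\begin{aligned}
D\phi(z)^{\mathsf T}D_xV(x,y)&=\xi''(x\cdot z)(y\cdot z)\,I+\big[\xi''(x\cdot z)\,y+\xi'''(x\cdot z)(y\cdot z)\,x\big]z^{\mathsf T},\\
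D\phi(z)^{\mathsf T}D_yV(x,y)&=\xi'(x\cdot z)\,I+\xi''(x\cdot z)\,xz^{\mathsf T}.
\end{aligned}
$$

In the trace of (15), move $D\phi(X_r)^{\mathsf T}$ to the front and use these formulas with $x=X_s$ and $z=X_r$. The rank-one terms contribute $O(1/N)$, because $|\operatorname{tr}(wz^{\mathsf T}\mathcal R)|\le|w|\,|z|\,\|\mathcal R\|$ for any vector $w$. The multiples of $I$ give

$$
\operatorname{div}v=\int_0^s\xi''(C_N(s,r))\,(X_r\cdot y)\,R_N(s,r)\,dr+\int_0^t\xi'(C_N(s,r))R_N(t,r)\,dr+O(1/N),
$$

where again the second integral is present only for (13). This proves (14). ∎

## 5. Proof of the theorem

**Step 1: Uniqueness.** Given two solutions $(C,R,K)$ and $(\tilde C,\tilde R,\tilde K)$, let

$$
e(s)=\max_{0\le t\le r\le s}\big(|C-\tilde C|+|R-\tilde R|\big)(r,t).
$$

The solutions are bounded, and $f',\xi',\xi''$ are locally Lipschitz. The right sides of (1)–(3) at time $s$ involve only times at most $s$. So their values for the two solutions differ by at most $c\,e(s)$.

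Integrate (3) from $K(0)=K_0$, then (2) from $C(t,t)=K(t)$, and (1) from $R(t,t)=1$. This gives $e(s)\le c\int_0^se(r)\,dr$, so $e=0$ by Gronwall's lemma.

**Step 2: Compactness.** Fix an outcome for which $C_N(0,0)\to K_0$, the conclusions of (b) and (c) hold, and (10)–(13) hold for all rational $s,t\in[0,T]$. Almost every outcome has these properties.

By (5), (6) and (8), the paths $W$, $X$ and $\nabla h(X)$ are bounded and equicontinuous, uniformly in large $N$. The same is true of their scalar products on $[0,T]^2$, and of $R_N$ on $\Delta$. Both sides of (10)–(13) are therefore equicontinuous in $(s,t)$, so these relations hold uniformly on $[0,T]^2$.

By Arzelà–Ascoli, every subsequence of $(C_N,\chi_N,R_N)$ has a further subsequence that converges uniformly. Let $(C,\chi,R)$ be such a limit. Extend $R$ by zero off $\Delta$ and put $K(s)=C(s,s)$. Then $C$ is continuous and symmetric, $R$ is Lipschitz on $\Delta$, $K(0)=K_0$ and $R(t,t)=1$. By (11),

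$$
\chi(s,t)=\int_0^tR(s,u)\,du. \tag{16}
$$

In particular, $\chi(0,t)=0$.

**Step 3: Every limit is a solution.** For a bounded measurable function $F$ on $[0,T]^2$, set

$$
(\mathcal LF)(s,t)=-f'(K(s))F(s,t)+\int_0^s\xi''(C(s,u))R(s,u)F(u,t)\,du .
$$

Also set

$$
Q(s,t)=(\mathcal LC)(s,t)+\int_0^t\xi'(C(s,u))R(t,u)\,du .
$$

The function $Q$ is continuous on $[0,T]^2$ and is the right side of (2). The function $\mathcal LR$ vanishes off $\Delta$. On $\Delta$ it is continuous and is the right side of (1).

Take the scalar product of (5) with $W_t$ and with $X_t$. Pass to the limit using (10)–(13), (16), and the locally uniform convergence $\lambda_N\to f'$. For all $s,t\in[0,T]$ we obtain

$$
\chi(s,t)=s\wedge t+\int_0^s(\mathcal L\chi)(r,t)\,dr, \tag{17}
$$

$$
C(s,t)=C(0,t)+\int_0^s\big[R(t,r)+Q(r,t)\big]\,dr. \tag{18}
$$

Insert (16) into (17). By Fubini's theorem, for $t\le s$,

$$
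\int_0^t\Big[R(s,u)-1-\int_u^s(\mathcal LR)(r,u)\,dr\Big]du=0 .
$$

The bracket is continuous in $u\in[0,s]$, so it vanishes. Differentiating in $s$ gives (1).

By (18) and symmetry, $C$ is Lipschitz. Since $R(t,r)=0$ for $r>t$, (18) also gives $\partial_sC(s,t)=Q(s,t)$ for $s>t$. This is (2).

Finally, for $s<s'$, symmetry and (18) give

$$
\begin{aligned}
K(s')-K(s)&=[C(s',s')-C(s,s')]+[C(s',s)-C(s,s)]\\
&=\int_s^{s'}\big[R(s',r)+Q(r,s')+Q(r,s)\big]\,dr .
\end{aligned}
$$

By continuity of $Q$ and of $R|_\Delta$, it follows that $K'(s)=1+2Q(s,s)$. This is (3).

Thus a solution exists and has the stated regularity. By Step 1 it is unique, so it depends neither on the subsequence nor on the outcome. Hence $(C_N,\chi_N)\to(C,\chi)$ uniformly, almost surely. As shown after Lemma 2, the same then holds for the original, unsmoothed dynamics.

**Step 4: Convergence in $L^q$.** For the original dynamics,

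$$
\sup_{s,t\le T}\big(|C_N(s,t)|+|\chi_N(s,t)|\big)\le\|X\|_\infty^2+\|X\|_\infty\|W\|_\infty .
$$

By Lemma 2, (a) and (A3), every moment of the right side is bounded uniformly in $N$. The $q$-th power of the supremum in the theorem is therefore uniformly integrable. Since it tends to zero almost surely, its expectation tends to zero. ∎

**Remark.** If $f$ is $C^2$, no smoothing is needed and we may take $\lambda_N=f'$. The proof then also shows that, almost surely and uniformly on $\Delta$, the response $R(s,t)$ is the limit of $\frac1N\operatorname{tr}(\partial x_s/\partial x_t)$, the normalized trace of the Jacobian of the Langevin flow.
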